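\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\pa}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\I}{{\textstyle\int}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

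\begin{center}
{\Large\textbf{Dispersive deformations of singular pairs\\ of compatible flat metrics}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\section{Introduction. Basic definitions}

In this paper we study dispersive deformations of pairs of compatible flat metrics with coinciding eigenvalues. A pair of compatible flat metrics is the same as a pair of compatible nondegenerate Poisson brackets of hydrodynamic type \cite{DN,D}. The bihamiltonian structures of hierarchies of Korteweg--de Vries type are deformations of such pairs. Mokhov \cite{M} described the compatible metrics with distinct eigenvalues and singled out the remaining, singular, pairs as the difficult case. The same division runs through the deformation theory. If the eigenvalues are distinct and nonconstant, then the deformations are classified by finitely many functions of one variable, they are unobstructed, and they become trivial when rational substitutions are allowed.

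We examine these three properties for pairs with Jordan blocks of any size, in any number of components. The first property fails. There are always nontrivial infinitesimal deformations of arbitrarily high order, and in the absence of resonances there are full deformations depending on infinitely many functions. The second property fails whenever there is a generic block of size two. The third property survives outside an explicit exceptional case.

Everything is local. We work on a sufficiently small coordinate cube $U\subset\K^N$, and $\cO$ is the ring of smooth functions on it ($\K=\mathbb R$). One may also take holomorphic functions on a polydisc ($\K=\mathbb C$), which covers complex eigenvalues. A flat contravariant metric $g^{ij}(u)$ defines the Poisson operator
$$g^{ij}\pa-\Gamma^{ij}_ku^k_x,\qquad \Gamma^{ij}_k=g^{is}\Gamma^j_{sk},\qquad \pa=d/dx .$$
Flat metrics $g_1,g_2$ with operators $P_1,P_2$ are compatible, or form a flat pencil, if $P=P_2-\la P_1$ is a Poisson operator for all $\la$. We put $g=g_2-\la g_1$ and $\chi=\det g$. The roots of $\chi$ are the eigenvalues of the pencil. Following \cite{M}, the pencil is {\it singular} if it has a multiple eigenvalue.

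\begin{Def}
A flat pencil is called regular if its eigenvalues belong to $\cO$ and have constant multiplicities, and for each eigenvalue $r$ we have $\rd r\ne0$ and $\operatorname{rank}(g_2-rg_1)=N-1$ everywhere.
\end{Def}

Thus the affinor $g_2g_1^{-1}$ has one Jordan block for each eigenvalue. Regular nonsingular pencils are usually called semisimple. All pencils below are regular.

\begin{Def}
A deformation of a flat pencil is a pair of compatible Poisson operators $P_i+\sum_{k\ge1}\e^kP_{i,k}$, $i=1,2$. Here $P_{i,k}$ is a differential operator, polynomial in $u_x,u_{xx},\dots$ and homogeneous of degree $k+1$, where $\deg\pa=1$ and $\deg\pa^ju=j$. Two deformations are equivalent if they are related by a Miura transformation $u\mapsto u+\sum_{k\ge1}\e^kG_k$, where $G_k$ are differential polynomials of degree $k$. A deformation is quasi-trivial if it is reduced to $(P_1,P_2)$ by such a transformation in which the derivatives $r_x$ of the eigenvalues are allowed in denominators.
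\end{Def}

Let $D_i=[P_i,\,\cdot\,]$ be the Schouten bracket with $P_i$. An {\it infinitesimal deformation} of degree $d$ is a bivector $Q$ of degree $d$ with $D_1Q=D_2Q=0$. It is trivial if $Q=D_2X$, $D_1X=0$ for a polynomial vector field $X$, and quasi-trivial if this holds with the above denominators. The quotient by the trivial ones is the bihamiltonian cohomology $BH^2_d$.

Let $r$ be a multiple eigenvalue. We shall see in Lemma \ref{geom} that $g_2-rg_1$ is a nondegenerate metric $h$ on the level sets of $r$, and that the formulas
\begin{equation}\label{YZ}
Y^j=g_1^{ij}\pa_ir,\qquad \pa_ir\,(P_2^{ij}-rP_1^{ij})=r_xZ^j
\end{equation}
define vector fields $Y,Z$ tangent to these level sets. Put
$$a=h(Y,Y),\qquad b=h(Z,Z).$$
For a double eigenvalue $a\neq0$, and we call $\nu=\sqrt{b/a}$ its {\it exponent}. For higher multiplicities $a=0$.

\begin{Def}
A multiple eigenvalue is called nonresonant if $m^2a\ne4b$ everywhere for $m=2,3,\dots$
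\end{Def}

For a double eigenvalue this means $\pm\nu\ne1,\frac32,2,\dots$, and for a larger block it means $b\ne0$.

\begin{Def}
An eigenvalue $r$ is called exceptional at a point $u_0$ if the following holds for $\la=r(u_0)$. Whenever $u(x)$ is a formal curve with $u(0)=u_0$, $r_x(0)\ne0$, and a formal covector field $\xi(x)$ satisfies $P\xi=\tau(x)u_x$, we have $\tau'(0)=0$.
\end{Def}

By Lemma \ref{Wlem}, a simple eigenvalue is never exceptional. For a multiple one the condition is the vanishing of an explicit vector field, and it implies $a=b$. So nonresonant eigenvalues are not exceptional.

\begin{ex}\label{N6}{\rm
In coordinates $(r,t)$, $t>0$, take a constant $\Delta\ne0$ and
$$P_1=\begin{pmatrix}0&\Delta\pa\\ \Delta\pa&0\end{pmatrix},\qquad
P_2=\begin{pmatrix}0&\Delta r\pa+r_x\\ \Delta r\pa+(\Delta-1)r_x&2t\pa+t_x\end{pmatrix}.$$
Here $Y=\Delta\pa_t$, $Z=\pa_t$ and $\nu=\pm1/\Delta$. These pencils belong to the family N6 of \cite{DLS}. For $\Delta=2$ we get the tangent lift of the dispersionless Korteweg--de Vries pencil.}
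\end{ex}

\section{Deformations of compatible Poisson structures of hydrodynamic type}

A single nondegenerate bracket of hydrodynamic type has no nontrivial deformations \cite{G}. For nonsingular pairs the theory was created by Dubrovin, Liu and Zhang and completed by Carlet, Posthuma and Shadrin.

\begin{teo}[\cite{LZ1,DLZ,CPS}]\label{known}
For a regular nonsingular pencil, $BH^2_d=0$ for $d\ge4$. Every deformation is quasi-trivial and is determined up to equivalence by its terms of order at most $\e^2$, that is, by $N$ functions of one variable (the central invariants). Every infinitesimal deformation of degree $3$ extends to a deformation.
\end{teo}

The study of singular pairs was begun by Della Vedova, Lorenzoni and Savoldi \cite{DLS}. They computed, up to order $\e^2$, the deformations of two-component pencils with linear metrics. They found two arbitrary functions in most cases and four in two exceptional cases, where their computations indicated a failure of quasi-triviality. They also lifted deformations of nonsingular pencils to the tangent bundle and, on this evidence, suggested that the singular case is unobstructed too. Carlet, Makris and Shadrin \cite{CMS} recently extended the lift to arbitrary Frobenius algebras. We know of no earlier results on $BH^2_d$, $d\ge4$, for singular pencils with nonconstant eigenvalues.

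Our first two theorems give a converse to Theorem \ref{known}.

\begin{teo}\label{A}
A regular flat pencil is nonsingular if and only if $BH^2_d=0$ for all large $d$. If it is singular, then $BH^2_d\ne0$ for all large odd $d$.
\end{teo}

\begin{teo}\label{B}
Let a regular flat pencil have a multiple eigenvalue $r$, and let all its multiple eigenvalues be nonresonant. To every family of functions of one variable
$$f_{k,l}(r),\qquad l\ge0,\quad k\ge3l+6,$$
one can assign a deformation so that different families give nonequivalent deformations and $f_{k,l}$ does not affect the terms of order less than $\e^{2k}$. In particular, no finite number of terms determines a deformation up to equivalence.
\end{teo}

The quasi-triviality theorem, on the other hand, extends to Jordan blocks.

\begin{teo}\label{C}
If no eigenvalue of a regular flat pencil is exceptional at $u_0$, then near $u_0$ every deformation without terms of order $\e^1$ is quasi-trivial. If some eigenvalue is exceptional on all of $U$, then in every large degree there are infinitesimal deformations that are not quasi-trivial.
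\end{teo}

The next theorem shows that the singular case is in general obstructed. It applies to Example \ref{N6} for all $\Delta\ne\pm1,\pm2$.

\begin{teo}\label{Dobs}
Let a regular flat pencil have a double eigenvalue with $\nu^2\ne1,\frac14$. Then there is an infinitesimal deformation $Q$ of degree $3$ such that $(P_1,P_2+\e^2Q)$ cannot be extended to order $\e^4$.
\end{teo}

Finally, for generic two-component pencils we find all infinitesimal deformations of higher order. It follows that, in each order beyond $\e^2$, Theorem \ref{B} realizes all but at most two of the possible functional parameters.

\begin{teo}\label{E}
Let $N=2$, let the eigenvalue be double and nonresonant, and let $\nu$ take transcendental values on a dense subset of $U$. Then $BH^2_d=0$ for even $d\ge4$, and for $k\ge2$ the space $BH^2_{2k+1}$ is parametrized by exactly $\lfloor k/3\rfloor+1$ arbitrary functions of $r$.
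\end{teo}

We do not classify all full deformations. In particular, we do not prove Theorem \ref{B} for resonant blocks.

The proofs use the complex of polynomials in $\la$ introduced by Barakat \cite{Ba} and by Liu and Zhang \cite{LZ2}. We split its cohomology into contributions of the curves $u(x)$ that cross a hypersurface $r=\la$ and of those that touch it. The first govern quasi-triviality, and the second produce the new deformations.

\section{A flat pencil near an eigenvalue}

We use the standard formalism of odd variables \cite{G,LZ2}. Let $\cA$ be the algebra of polynomials over $\cO$ in the even variables $\pa^ku^i$, $k\ge1$, and the odd variables $\pa^k\theta_i$, $k\ge0$. Its component $\cA^p_d$ has degree $p$ in the odd variables and $d$ derivatives. For a space $\cV$ with an action of $\pa$ we write $\I\cV=\cV/\pa\cV$. Elements of $\I\cA^1$ are vector fields $\I X^i\theta_i$, and elements of $\I\cA^2$ are skew-symmetric operators $\frac12\I\theta_iQ^{ij}\theta_j$. The bracket $[Q,\,\cdot\,]$ is induced by the odd derivation commuting with $\pa$ such that $u^i\mapsto\delta Q/\delta\theta_i$ and $\theta_i\mapsto\delta Q/\delta u^i$. Its square vanishes exactly when $Q$ is Poisson. Thus $D=D_2-\la D_1$ is a differential on $\cB=\cA[\la]$, and
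\begin{equation}\label{Dform}
Du^i=P^{ij}\theta_j,\qquad D\theta_i=\Gamma^j_{ik}\,Du^k\,\theta_j ,
\end{equation}
where $\Gamma^j_{ik}$ is the connection of $g$. The second formula says that $D\theta_i=0$ in flat coordinates.

The affinor $V=g_2g_1^{-1}$ has zero Nijenhuis tensor \cite{M}. Every such affinor satisfies $(V^*-\la)\,\rd\log\det(V-\la)=\rd\operatorname{tr}V$ \cite{BKM}. Taking residues in $\la$, we get $V^*\rd r=r\,\rd r$ for every eigenvalue. So the distinct eigenvalues are functionally independent, and we include them among the coordinates of the cube $U$.

Fix an eigenvalue $r$ of multiplicity $n$ and coordinates $u^0=r$, $u^\al=y^\al$, where $1\le\al\le N-1$. Let $\cO_r$ be the ring of functions of $r$, and put
$$v=r-\la .$$
Then $\cB=\cA[v]$, $v_x=r_x$ and $g^{0j}=vY^j$.

\begin{lem}\label{geom}
The matrix $h^{\al\beta}=g^{\al\beta}|_{v=0}$ is nondegenerate. If $n=1$, then $Y^0\ne0$. If $n\ge2$, then $Y^0=0$, $P^{00}=0$ and
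\begin{equation}\label{Dv}
Dv=v\eta+v_x\zeta,\qquad \eta=D_1r,\quad \zeta=Z^\al\theta_\al ,
\end{equation}
where $\eta$ does not contain $\theta_0$. Moreover, $a\ne0$ for $n=2$ and $a=0$ for $n\ge3$.
\end{lem}

\pf At $v=0$ the matrix $g$ has rank $N-1$, and its zeroth row and column vanish. So $h$ is nondegenerate, and
$$\chi=\det(g^{\al\beta})\,\bigl(vY^0-v^2h_{\al\beta}Y^\al Y^\beta+O(v^3)\bigr).$$
This gives the statements about $Y^0$ and $a$. For $n\ge2$ the skew-symmetric operator $P^{00}$ has zero leading coefficient, so it vanishes. The identity $\Gamma^{0j}_sg^{s\gamma}=\Gamma^{\gamma j}_sg^{s0}$ is polynomial in $\la$. At $v=0$ it gives $\Gamma^{0j}_\beta h^{\beta\gamma}=0$, that is, $\Gamma^{0j}_\beta=0$. This proves (\ref{Dv}) and (\ref{YZ}). \epf

\begin{lem}\label{ellphi}
Let $n\ge2$. The coordinates $y^\al$ can be chosen so that $h^{\al\beta}$ is constant. There are functions $\ell,\phi$, with $\ell$ affine in $y$ and with $\ell=1$, $\phi=0$ at $y=0$, such that $Z_\al=\pa_\al\log\ell$ and $Y_\al=\pa_\al\phi$ (indices are moved by $h$). Modulo $v$ and $v_x$,
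\begin{equation}\label{congr}
\begin{gathered}
Dy^\al\equiv\pa\theta^\al,\qquad D\theta_\al\equiv0,\qquad D\zeta\equiv\zeta\zeta_x,\\
D\ell\equiv(\ell\zeta)_x,\qquad D\phi\equiv\eta+\phi_x\zeta .
\end{gathered}
\end{equation}
\end{lem}

\pf By (\ref{Dv}), $D$ preserves the ideal generated by $v,v_x,v_{xx},\dots$ Modulo this ideal it acts on $y^\al,\theta_\al$ as the differential of a bracket of hydrodynamic type with the metric $h$, in which $r$ is a parameter. By the Dubrovin--Novikov theorem \cite{DN}, $h$ is flat and the bracket is constant in its flat coordinates. We take flat coordinates depending smoothly on $r$ and vanishing on a transversal curve. This gives the first two congruences. Next,
$$0=D^2v=v\,(D\eta-\zeta\eta_x)+v_x\,(D\zeta-\zeta\zeta_x),$$
so $D\zeta\equiv\zeta\zeta_x$ and $D\eta\equiv\zeta\eta_x$. The coefficients of $\theta^\al\pa\theta^\beta$ in the first relation give $\pa_\beta Z_\al=-Z_\al Z_\beta$. Hence $Z_\al=\pa_\al\log\ell$ with $\ell$ affine, and $D\ell\equiv(\ell\zeta)_x$. Write $\eta\equiv Y_\al\pa\theta^\al+M_{\al\beta}y^\beta_x\theta^\al$. The coefficients of $\pa\theta^\al\pa\theta^\beta$ and $\theta^\al\pa^2\theta^\beta$ in the second relation give $\pa_\beta Y_\al=\pa_\al Y_\beta$ and $M_{\al\beta}=-Z_\al Y_\beta$. This proves the statements about $\phi$. \epf

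For $n\ge2$ we define the {\it order} of monomials by
$$\ord\pa^kv=1,\qquad \ord\pa^k\theta_0=-1\qquad(k\ge0).$$
All other generators and the coefficients from $\cO$ have order zero. We write $\ord f\ge o$ if this holds for all monomials of $f$. Lemma \ref{geom} says that
\begin{equation}\label{ordP}
\ord P\ge0 .
\end{equation}
The operators $\pa$ and $D$ do not lower the order, and the order of a Schouten bracket is at least the sum of the orders. Inequality (\ref{ordP}) is false for a simple eigenvalue. This is the source of the difference between the two cases.

\section{Bihamiltonian cohomology and polar parts}

A prime, as in $\cA'$ or $\cB'$, will mean that the derivatives $r_x$ of some $s\ge0$ eigenvalues have been inverted.

\begin{lem}\label{van}
{\rm1)} $H^p_d(\I\cA',D_1)=0$ for $d>\min(s,p+1)$.

{\rm2)} $H^p_d(\I\cB'[\chi^{-1}],D)=0$ for $d>p+1$. If $s=0$, this also holds for $d=p+1\ge2$.
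\end{lem}

\pf In both cases the metric is invertible, so $\theta_i$ and the differentials of $\pa^ku^i$, $k\ge0$, are free odd generators. By (\ref{Dform}), the complex of densities is a tensor product of two complexes. One is the algebraic de Rham complex in the variables $\pa^ku^i$, $k\ge1$. Its cohomology is the exterior algebra on the $s$ logarithmic differentials, of bidegree $(1,1)$. The other is generated by functions, their differentials and the $\theta_i$, and it lies in bidegrees $d\le p$. In case 1) its cohomology lies in $d=0$, as one sees in flat coordinates. Thus the cohomology of densities vanishes for $d>p$, and in case 1) also for $d>s$. The kernel of $\pa$ consists of constants, so for both algebras $\cV$ there is an exact sequence $H^p_d(\cV)\to H^p_d(\I\cV)\to H^{p+1}_d(\cV)$.

It remains to show that the de Rham cohomology of $\cO[\la,\chi^{-1}]$, with $\la$ constant, vanishes in degrees $q\ge2$. It suffices to consider polar parts at one eigenvalue. The leading term of a closed polar part has the form $v^{-k}\rd r\wedge\omega$. For $k>1$ it is removed by a multiple of $\rd(v^{1-k}\omega)$. For $k=1$ the form $\omega$ is closed, hence exact, along the level sets of $r$. \epf

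We shall often use the following argument from \cite{LZ2}. Let $X\in\I\cB'$ have bidegree $(p,d)$ with $H^p_d(\I\cA',D_1)=0$, and let $DX$ be independent of $\la$. If $\la^mX_m$ is the leading term of $X$ and $m\ge1$, then $D_1X_m=0$. So $X_m=D_1G$, and $X+D(\la^{m-1}G)$ has smaller degree in $\la$. Thus $X$ can be made independent of $\la$ by adding a coboundary. We call this {\it removing $\la$}. It shows that $BH^2_d=H^2_d(\I\cB)$ for $d\ge2$.

The same procedure applies to a Poisson bivector $P+\sum\e^kQ_k$ with $Q_k\in\I\cB^2_{k+1}$. If $Q_1,\dots,Q_{k-1}$ are independent of $\la$, then so is $DQ_k$, by the Jacobi identity. Hence $\la$ is removed from $Q_k$ by a transformation $\exp(\e^k\operatorname{ad}X)$. Doing this successively, we obtain a deformation of the pencil.

For each eigenvalue introduce the spaces of polar parts
$$\cM=\cB[v^{-1}]/\cB,\qquad
\cN=\cM[r_x^{-1}]/\cM=\frac{\cB[v^{-1},r_x^{-1}]}{\cB[v^{-1}]+\cB[r_x^{-1}]}.$$
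The operator $\pa$ is injective on $\cM$, on $\cN$ and on $\cN[r_{xx}^{-1}]/\cN$, because it raises the order of the pole in $v$, $r_x$ and $r_{xx}$, respectively. So we have exact sequences of complexes
\begin{gather}
0\to\I\cB\to\I\cB[\chi^{-1}]\to\textstyle\bigoplus_r\I\cM\to0,\label{s1}\\
0\to\I\cM\to\I\cM[r_x^{-1}]\to\I\cN\to0,\qquad 0\to\I\cN\to\I\cN[r_{xx}^{-1}].\label{s2}
\end{gather}
Sequence (\ref{s1}) comes from partial fractions and also holds for $\cB'$. Put
$$\cS=\cB[r_x^{-1}]/(v)=\cA[r_x^{-1}],\qquad \cE=\cM[r_{xx}^{-1}]/r_x\cM[r_{xx}^{-1}].$$

\begin{lem}\label{res}
The maps $\Phi\mapsto\I\Phi z_x/z$, with $z=v$ and $z=r_x$, are isomorphisms
$$\cS\to\I\cM[r_x^{-1}],\qquad \cE\to\I\cN[r_{xx}^{-1}]$$
raising $d$ by one. Under them $D$ corresponds to $\delta=D-(Dz/z_x)\pa$. For $n\ge2$, these maps and their inverses do not lower the order.
\end{lem}

\pf Since $z_x$ is invertible, $\pa$ maps leading coefficients of poles $z^{-k}$ bijectively to those of poles $z^{-k-1}$. So integration by parts, which does not lower the order, reduces each polar part to a unique simple pole. Finally,
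$D(\frac{z_x}z\Phi)=\pa(\frac{Dz}z\Phi)+\frac{z_x}z\delta\Phi$. \epf

Lemmas \ref{van} and \ref{res} give the following statement.

\begin{prop}\label{seq}
For $d\ge3$ we have $BH^2_d=\bigoplus_rH^1_{d-1}(\I\cM)$, and for each eigenvalue there is an exact sequence
$$H^0_{d-3}(\cS)\to H^0_{d-2}(\I\cN)\to H^1_{d-1}(\I\cM)\to H^1_{d-2}(\cS).$$
Moreover, $H^0_{d-2}(\I\cN)\subset H^0_{d-3}(\cE)$.
\end{prop}

Explicitly, a cocycle in $\I\cN^0$ is a functional $F$ such that $DF=A+B$, where $A$ has poles only in $v$ and $B$ only in $r_x$. Its image in $BH^2_d$ is the class of the polynomial bivector $DA=-DB$.

\section{Transversal curves and quasi-triviality}

We now study $\cS$. As in the hodograph method \cite{T}, we take $r$ as the independent variable. In this section $y^\al$ are the remaining coordinates of the cube, centred at zero. On $\cB[r_x^{-1}]$ put
$$\sigma=Dr/r_x,\qquad \widetilde D=D-\sigma\pa,\qquad \nabla=r_x^{-1}\pa .$$
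The commutator of $\widetilde D$ and $\nabla$ is a multiple of $\pa$ and annihilates $r$, so it is zero. As generators we take
$$x_k=\nabla^{k-1}(1/r_x),\qquad y^\al_k=\nabla^ky^\al,\qquad \theta_{i,k}=\nabla^k\theta_i ,$$
of degrees $-1,0,0$. Then $\cS^0=R[x_1^{\pm1},x_2,\dots]$, where $R=\cO[y^\al_1,y^\al_2,\dots]$, and
$$\widetilde Dx_k=-\nabla^k\sigma,\qquad \widetilde Dy^\al=r_xE^\al .$$
Here $\sigma$ and $E^\al$ are linear forms in $\theta_{j,0},\theta_{j,1}$ over $R[v]$. The coefficient of $\theta_{j,1}$ in $E^\al$ is $g^{\al j}-y_1^\al g^{0j}$. So at $v=0$ the form $\nabla^kE^\al$ equals $h^{\al\beta}\theta_{\beta,k+1}$ plus terms with $\theta_{j,m}$, $m\le k$. These forms, together with
\begin{equation}\label{free}
\theta_{\al,0},\qquad \theta_{0,k}\quad(k\ge0),
\end{equation}
are therefore an $R$-basis of the linear forms in the $\theta_{i,k}$. They generate the same ideal $J\subset\cS$ as the elements $\delta y^\al_k$, $k\ge0$, which can replace them as free generators of $\cS$. Put $\sigma_k=\nabla^k\sigma|_{v=0}$, so that $\delta x_k=-\sigma_k$.

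\begin{lem}\label{Wlem}
{\rm1)} $\delta\theta_{i,k}\in J$.

{\rm2)} The eigenvalue is exceptional at $u_0$ if and only if $\sigma_1\bmod J$ vanishes at $u_0$. For $n=1$ this form contains $\theta_{0,1}$ with the nonzero coefficient $\frac32Y^0$. For $n\ge2$ put $\rho=e^{-\phi}\ell^{-1}r_x$. Then
\begin{equation}\label{W}
\delta\log\rho=r_xW^i\theta_i
\end{equation}
for a vector field $W$ with $W^0=b-a$, and $\sigma_1\equiv W^i\theta_i\bmod J$.
\end{lem}

\pf 1) From (\ref{Dform}) and $\sigma^2=0$ we get
$\widetilde D\theta_i=\Gamma^j_{ik}\widetilde Du^k\theta_j-\sigma g_{ij}\widetilde Du^j$.
Since $\widetilde Dr=0$, this lies in the ideal $(E^\al)$ once $\chi$ is inverted. Invert only $\chi/v^n$ and $\det(g^{\al\beta}-y_1^\al g^{0\beta})$, which are invertible at $v=0$. Then the $E^\al$ belong to a system of free generators, so the quotient by them has no $v$-torsion. Hence $\widetilde D\theta_i\in(E^\al)$ already in this ring. Apply $\nabla^k$ and put $v=0$.

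2) The equation $P\xi=\tau u_x$ says that $E^\al(\xi)=0$ and $\tau=\sigma(\xi)$, which gives the first statement. The variable $\theta_0$ enters $\sigma$ through $vY^0\theta_{0,1}+\frac12\nabla(vY^0)\theta_{0,0}$, which gives the statement for $n=1$. For $n\ge2$ we have $r_x\sigma_1=\delta\log r_x=\eta+\zeta_x$. By (\ref{congr}), $\delta\log\rho$ is a polynomial of degree one divisible by $r_x$. So it has the form (\ref{W}), and it differs from $r_x\sigma_1$ by $\delta(\phi+\log\ell)\in J$. The coefficient of $\theta_0$ in $\delta y^\al$ is $r_x(Y^\al-Z^\al)$, whence $W^0=-h(Y+Z,Y-Z)$. \epf

In Example \ref{N6} one finds $W=\frac{1-\Delta^2}{2t}\pa_r$. It vanishes exactly for $\Delta=\pm1$, the two exceptional cases of \cite{DLS}.

\begin{lem}\label{trans}
Let $r$ be nonexceptional at $u_0$. Then, near $u_0$,
$$H^0_d(\cS)=0\quad(d\ge1),\qquad H^1_d(\cS)=0\quad(d\ge2).$$
This remains true if the derivatives of other eigenvalues are inverted. Without such inversions, $H^0_0(\cS)=\cO_r$, and every class in $H^1_1(\cS)$ has the form $f(r)\,\delta\log r_x$.
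\end{lem}

\pf Inverting other derivatives only adds some $1/y_1^\al$ to $R$. By Lemma \ref{Wlem}, there is an $\cS^0$-linear odd derivation $\iota$ that annihilates all $\delta y^\al_k$, sends the generators (\ref{free}) to $\cO$, and satisfies $\iota\sigma_1=-1$. The derivation $L=\iota\delta+\delta\iota$ commutes with $\delta$. It annihilates $R$ and the $\delta y^\al_k$, and it sends the generators (\ref{free}) into $J$. Also $Lx_1=1$ and $Lx_k\in R$.

Replace $x_k$, $k\ge2$, by $x_k-(Lx_k)x_1$. Then $L=\pa/\pa x_1$ on $\cS^0$. In a monomial of degree $d$ the exponent of $x_1$ is at most $-d$. So $L:\cS^0_d\to\cS^0_{d+1}$ is bijective for $d\ge1$. For $d=0$ its kernel is $R$, and its image is complementary to $Rx_1^{-1}$. Since closed elements of $\cS^0$ lie in $\ker L$, this gives the statements about $H^0$.

It also follows that $L$ is injective on $\cS^1_d$ for $d\ge2$. Let $\omega\in\cS^1_d$ be closed. If $d\ge2$, then $\iota\omega=Lf$ and $L(\omega-\delta f)=0$, so $\omega=\delta f$. If $d=1$, write $\iota\omega=Lf+\varphi/x_1$ with $\varphi\in R$. Then $\omega'=\omega-\delta f-\varphi\,\delta\log x_1$ satisfies $L\omega'=\delta\varphi/x_1$. Reducing modulo $J$, we see that $\omega'\in J$. The coefficients of the $\delta y^\al_k$ now show that $\delta\varphi=0$ and $\omega'\in\sum R\,\delta y^\al_k$. Thus $\varphi\in\cO_r$, and $\omega'$ is exact by the Poincar\'e lemma. \epf

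\begin{cor}\label{nosym}
Let no eigenvalue be exceptional. If $X\in\I\cA^1_j$, $j\ge2$, and $D_1X=D_2X=0$, then $X=0$.
\end{cor}

\pf By Lemma \ref{van}, $X=DF$ with $F\in\I\cB[\chi^{-1}]$. The polar parts of $F$ lie in $H^0_{j-2}(\cS)$. They vanish for $j>2$. For $j=2$ they are the polar parts of functionals $\I f(r)r_x/v$, which $D$ annihilates. So we may assume $F\in\I\cB$. The leading coefficient of $F$ in $\la$ is $D_1$-closed, hence zero by Lemma \ref{van}. \epf

\begin{lem}\label{exc}
Let $r$ be exceptional on all of $U$. Then for all large $d$ the space $BH^2_d$ contains classes that are not quasi-trivial.
\end{lem}

\pf Here $n\ge2$. We first show that the ideal $I\subset\cS$ generated by all $y^\al_k$ and $\delta y^\al_k$, $k\ge0$, is acyclic. Let $\iota$ now be the $\cS^0$-linear odd derivation with $\iota\delta y^\al_k=y^\al_k$ that annihilates the generators (\ref{free}). Then $L=\iota\delta+\delta\iota$ fixes $y^\al_k$ and $\delta y^\al_k$, annihilates $r$, and sends the other generators into $I$. It does not lower the order.

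The number $d-p-\ord$ equals $k-1$ for $x_k$ and $\theta_{\al,k}$, and $k$ for $y^\al_k$ and $\theta_{0,k}$. So the elements of a given bidegree and of order at least $o$ form an $L$-invariant free $\cO$-module of finite rank. Filter it by the number $q$ of factors $y^\al_k$ ($k\ge1$) and $\delta y^\al_k$. On the quotients, $L=y^\al\pa_\al+q+M$ with a matrix $M$ vanishing at $y=0$. Solving a linear differential equation along rays, we find a change of basis that removes $M$. The operator $y^\al\pa_\al+q$ has the inverse $f\mapsto\int_0^1t^{q-1}f(r,ty)\,dt$, where for $q=0$ we consider only $f$ vanishing at $y=0$. Thus $L$ is invertible on $I$, and $H(\cS)=H(\cS/I)$.

Next, fix a value $\la$ of $r$ and consider the curve $y=0$, $v=x$. We claim that $P\xi=\tau u_x$ has a formal solution with $\xi\ne0$ and constant $\tau$. The $\al$-components of this equation determine $\xi_\al(x)$ from $\xi_0(x)$ and $\xi_\al(0)$. If $\xi_\al(0)=0$, the remaining component takes the form
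$$\tau=G(x)\xi_0'+G_0(x)\xi_0+\int_0^xK(x,t)\xi_0(t)\,dt ,$$
where $G=\chi/\det(g^{\al\beta})$ has a zero of order $n$. This operator sends $x^j$ to $\sum_mc_m(j)x^{j+m-1}$, where the $c_m$ are rational functions and $c_n\not\equiv0$. Let $m\le n$ be the least index with $c_m\not\equiv0$. For large $j$ the operator maps $x^j\K[[x]]$ bijectively onto $x^{j+m-1}\K[[x]]$. So the map sending $(\xi_0,\xi_\al(0))$ to $\tau$ modulo constants has index $N-m+1>0$, which proves the claim.

In $\cS/I$ the generators (\ref{free}) are closed and $\delta x_k=-\sigma_k$. Evaluation on our solution $\xi$ annihilates all coboundaries but not all the generators (\ref{free}). Hence there is a cocycle $\gamma\in\cS^1_0$ that is not exact. It does not become exact when some $y_1^\al$ are inverted, because $\delta$ raises the order of a pole in $y_1^\al$ of any even element of degree $p=0$.

Since $W=0$, we have $\delta\rho=0$. So $\rho^{d-2}\gamma$ has the same properties, and for large $d$ it is a polynomial. Then $\I\rho^{d-2}\gamma\,r_x/v$ is a cocycle in $\I\cM$, by (\ref{s2}), and defines a class in $BH^2_d$. For $d\ge4$, Lemmas \ref{van} and \ref{res} give
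\begin{equation}\label{loc}
H^2_d(\I\cB')=\textstyle\bigoplus_rH^1_{d-2}(\cS'),
\end{equation}
where the derivatives of all eigenvalues are inverted. Our class has nonzero image in this space, so it is not quasi-trivial. \epf

Let us prove Theorem \ref{C}. Its second part is Lemma \ref{exc}. In the first part we may assume, by Lemma \ref{van}, that $P_1$ is not deformed. Suppose that the second operator has been brought to the form $P_2+\e^kQ+\dots$ with coefficients in $\cA'$. Then $DQ=0$. It suffices to write $Q=DX$ with $X\in\I\cA'$, since the flow of $\pm\e^kX$ then removes $Q$ and preserves $P_1$.

If $k\ge3$, then $Q=DX$ with $X\in\I\cB'$ by (\ref{loc}) and Lemma \ref{trans}. We can remove $\la$ from $X$, because $H^1_k(\I\cA',D_1)=0$.

If $k=2$, then $Q$ is polynomial. By Proposition \ref{seq}, $Q=DX_0+\sum_rDA_r$, where $X_0\in\I\cB$, $A_r\in\I\cB[v^{-1}]$, and each $DA_r$ is polynomial. We may assume that each $DA_r$ is independent of $\la$. By Lemma \ref{trans}, up to a coboundary $A_r$ has the same polar part as
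$$C_r=\I f(r)v^{-1}\widetilde Dr_x=D\I f(r)v^{-1}r_x\log r_x$$
for some $f$ (compare \cite{LZ1}). This vector field is closed and contains no logarithms. So $DA_r=DX_r$ with $X_r\in\I\cB[r_x^{-1}]$. Only one derivative is inverted here, so Lemma \ref{van} allows us to remove $\la$ from each $X_r$ and from $X_0$. Theorem \ref{C} is proved.

\section{Tangent curves and deformations of all orders}

From now on $r$ is a multiple eigenvalue, and $y^\al$ are the coordinates of Lemma \ref{ellphi}. Put
$$w=e^{-\phi}v,\qquad c=e^{-\phi}\ell^{-2}r_{xx},\qquad \cE_0=\cA[r_{xx}^{-1}]/(r_x).$$
Now $\delta=D-(Dr_x/r_{xx})\pa$ is the differential of $\cE$. By (\ref{Dv}), modulo $r_x$ we have $\delta v=v\eta$ and $Dr_x=r_{xx}\zeta+v\eta_x$. So $\delta$ does not raise the order of the pole in $v$, and at $v=0$ it induces the differential $D-\zeta\pa$ on $\cE_0$. In $\cE_0$, formulas (\ref{Dv}) and (\ref{congr}) give
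$$\delta r=0,\quad \delta r_{xx}=r_{xx}(\eta+2\zeta_x),\quad \delta\phi=\eta,\quad \delta\log\ell=\zeta_x,\quad \delta\zeta=0 .$$
Hence $\delta c=O(v)$ and $\delta w=O(v^2)$. In particular, the quotients of the filtration of $\cE$ by the order of the pole are the complexes $w^{-j}\cE_0\cong\cE_0$. Also $f(r)c^{k-1}/w$ is a cocycle in $\cE$. By Lemma \ref{res} and (\ref{s2}), the functionals
\begin{equation}\label{Fk}
\int f(r)\,e^{(2-k)\phi}\,\ell^{2-2k}\,\frac{r_{xx}^k}{(r-\la)\,r_x},\qquad k\ge1,
\end{equation}
are cocycles in $\I\cN$ of degree $2k-1$, and they are nonzero for $f\ne0$. For $k=1$ and Example \ref{N6} they correspond to one of the two functional parameters found in \cite{DLS}.

Let us prove Theorem \ref{A}. The nonsingular case is contained in Theorem \ref{known}. If the multiple eigenvalue $r$ is exceptional on all of $U$, we apply Lemma \ref{exc}. Otherwise consider the class in $BH^2_{2k+1}$ defined by (\ref{Fk}) with $f=1$ and $k\ge2$. Restrict it to a small cube on which $r$ is not exceptional. There it is nonzero by Proposition \ref{seq} and Lemma \ref{trans}. Theorem \ref{A} is proved.

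\begin{lem}\label{tang}
Let $r$ be nonresonant.

{\rm1)} A cocycle in $\cE$ of odd degree $d$ and of order at least $o$ is the coboundary of an element of order at least $o$.

{\rm2)} For all $k$, all $l\ge0$ and all $f\in\cO_r$ there is a cocycle
$$\Phi_{k,l}(f)=f(r)\,c^{k-1}w^{-l-1}+\mbox{\rm lower poles}\ \in\cE^0_{2k-2}$$
of order at least $k-l-2$. These cocycles span $H^0_{2k-2}(\cE)$.
\end{lem}

\pf Call $d-p-2\ord$ the height of a monomial of $\cE_0$. The generators $\pa^mr$, $\pa^my^\al$, $\pa^m\theta_\al$, $\pa^m\theta_0$ have heights $m-2$, $m$, $m-1$, $m+1$, and $\delta$ does not raise the height. The elements $\delta y^\al$ equal $\pa\theta^\al$ up to terms containing the $\theta_\beta$. For $m\ge1$ the elements $\delta\pa^my^\al$ and $\delta\pa^{m+2}r$ are combinations of $\pa^{m+1}\theta_\beta$ and $\pa^{m-1}\theta_0$ over $\cO[r_{xx}^{\pm1}]$, plus terms with odd generators of smaller height.

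To find the matrix of these combinations, apply $P$ on the curve $y=\mathrm{const}$, $v=tx^2$ to the covector $\theta_\al=p_\al x^{m+1}$, $\theta_0=qx^{m-1}$. By (\ref{Dv}) and skew-symmetry, the coefficients of $x^m$ in the $\al$-components and of $x^{m+2}$ in the zeroth component are
$$(m+1)p^\al+t\bigl((m+1)Y^\al-2Z^\al\bigr)q,\qquad t\bigl((m+1)Y^\al+2Z^\al\bigr)p_\al .$$
This linear map is invertible exactly when $(m+1)^2a\ne4b$, which is our assumption.

Furthermore, the elements $\tilde\theta_\al=\theta_\al-y_\al\zeta$ are closed by (\ref{congr}), and the change $\theta_\al\mapsto\tilde\theta_\al$ has determinant $1/\ell$. Let $z$ run over the variables $\pa^my^\al$, $m\ge0$, and $\pa^mr$, $m\ge3$. We have shown that $\tilde\theta_\al$ and the $\delta z$ are free odd generators. The change of generators is triangular in height. So it preserves the filtration by order, if $\delta z$ is assigned the order of $z$.

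Thus $\cE_0$ is the tensor product of $\K[c^{\pm1},\tilde\theta_\al]$, with zero differential, and the de Rham complex in the variables $z$, with the parameter $r$. The subcomplex of order at least $o$ has cohomology $\bigoplus_{j\ge o}c^j\cO_r[\tilde\theta_\al]$, which lies in even degrees $d$. Induction on the order of the pole gives 1), with a primitive whose pole is no higher than that of the cocycle. Applying this to $\delta(fc^{k-1}w^{-l-1})$, which has a pole of order at most $l$, we obtain $\Phi_{k,l}(f)$. Finally, the leading coefficient of any cocycle in $\cE^0_{2k-2}$ has the form $f(r)c^{k-1}$. \epf

We choose $\Phi_{k,l}(f)$ linear in $f$. It remains to control the denominators $r_{xx}$. Call $3\ord-d$ the {\it weight} of a monomial. The variables $v,r_x,r_{xx}$ have weights $3,2,1$, and all other generators have nonpositive weights. Therefore:
\begin{equation}\label{weight}
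\mbox{a monomial with poles in each of $v,r_x,r_{xx}$ has weight at most $-6$.}
\end{equation}
The functional
$$F_{k,l}(f)=\I\Phi_{k,l}(f)\,r_{xx}/r_x$$
has weight at least $3(k-l-2)-(2k-1)=k-3l-5$. By (\ref{weight}) it belongs to $\I\cN$ when $k\ge3l$. Proposition \ref{seq} and Lemma \ref{trans} now give:

\begin{cor}\label{lower}
For a nonresonant eigenvalue and $k\ge2$, the sums $\sum_{0\le 3l\le k}F_{k,l}(f_l)$ define an embedding of $\cO_r^{\lfloor k/3\rfloor+1}$ into $BH^2_{2k+1}$.
\end{cor}

Let us prove Theorem \ref{B}. Consider the series $\sum_{k\ge1}\e^{2k}X_k$, where $X_k$ is a vector field over $\cB[v^{-1},r_x^{-1}]$ of degree $2k$ all of whose monomials have nonnegative weight. They form a Lie algebra, since degrees and lower bounds for orders add under the bracket. We shall construct series $A$ and $B$ in this algebra, and a series of functionals $F=\sum\e^{2k}F_k$, such that
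\begin{equation}\label{fact}
e^Ae^B=e^{DF},
\end{equation}
where $A$ has poles only in $v$ and $B$ only in $r_x$.

Suppose that the terms of order less than $\e^{2k}$ have been found, and let $A_<,B_<,F_<$ be their sums. By the Campbell--Hausdorff formula,
$$\log(e^{A_<}e^{B_<})=DF_<+\e^{2k}R_k+\dots,$$
where $R_k$ has nonnegative weight. The Hamiltonian field $DF_<$ preserves $P$, so
$$e^{B_<}P-e^{-A_<}P=\pm\e^{2k}DR_k+\dots$$
The first term on the left has no poles in $v$, and the second has none in $r_x$. Hence the image of $R_k$ in $\I\cN$ is closed. It corresponds to a cocycle in $\cE$ of odd degree $2k-1$ and of order at least $2k/3$. By Lemma \ref{tang}, this cocycle equals $\delta\Phi$ with $\ord\Phi\ge2k/3$. Put
$$F_k=\I\Phi\,r_{xx}/r_x+\sum_{0\le3l\le k-6}F_{k,l}(f_{k,l}).$$
All terms have weight at least $1$. By (\ref{weight}), $F_k$ has no poles in $r_{xx}$, and $DF_k$ has nonnegative weight. The vector field $DF_k-R_k$ has zero image in $\I\cN$, that is, no monomial of its components has poles in both $v$ and $r_x$. Sorting the monomials, we write $DF_k-R_k=A_k+B_k$. This completes the inductive step.

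By (\ref{fact}), $e^BP=e^{-A}P$. This Poisson bivector has no poles in $v$ and no poles in $r_x$, so its coefficients lie in $\I\cB$. Removing $\la$, we obtain a deformation of the pencil that is even in $\e$. We fix all choices so that each step depends only on the data of that step and the preceding ones. Then $f_{k,l}$ does not affect the terms of order less than $\e^{2k}$.

Let two families first differ at the index $k$. The corresponding deformations $\widehat P,\widehat P'$ agree below $\e^{2k}$. Their difference at order $\e^{2k}$ represents, up to sign, the class of $\sum_lF_{k,l}(f_{k,l}-f'_{k,l})$. This class is nonzero by Corollary \ref{lower}.

Suppose that $G\widehat P=\widehat P'$ for a Miura transformation $G$, and let $\overline G$ be obtained from $G$ by $\e\mapsto-\e$. Then $G^{-1}\overline G=e^C$ preserves $\widehat P$, hence so does $e^{C/2}$, and $\overline C=-C$. So $Ge^{C/2}$ is an equivalence that is even in $\e$. Write it as $e^X$. The first nonzero coefficient $X_j$ of $X$ has $j\ge2$. If $j<2k$, then $DX_j=0$, which contradicts Corollary \ref{nosym}. So $j\ge2k$, and the difference at order $\e^{2k}$ is $\pm DX_{2k}$. This is impossible, since its class is nonzero. Theorem \ref{B} is proved.

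\section{Infinitesimal deformations which cannot be extended}\label{obs}

We pass to the associated graded algebra of the filtration by order, that is, we keep only the terms of lowest order. In this algebra $r$ is a constant parameter, and we take $w$ and $y^\al$ as the fields. Denote the conjugate odd variables by $\ell\psi$ and $\theta_\al$, and put $\zeta=Z^\al\theta_\al$ again. By (\ref{Dv}) and (\ref{congr}), the entries of $P$ between $w$ and $y^\al$ become $Z^\al w_x$. Also $g(\rd w,\rd w)$ becomes $-aw^2$. Hence
\begin{equation}\label{gr}
P=\int\Bigl(\tfrac12h^{\al\beta}\theta_\al\pa\theta_\beta+\ell w_x\psi\zeta-\tfrac12a\ell^2w^2\psi\psi_x\Bigr).
\end{equation}
We write $f_m=(\ell^{-1}\pa)^mf$ and $\langle f\rangle=\I\ell f$.

On expressions free of the $\theta_\al$ we have $D=D'+D''$, where $D'$ introduces one $\theta_\al$ and $D''$ introduces none. From (\ref{gr}),
$$D'y^\al=\pa\theta^\al,\qquad D'\ell=(\ell\zeta)_x,\qquad D'w_m=\zeta\pa w_m,\qquad D'\psi_m=\zeta\pa\psi_m .$$
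So $D'\langle f\rangle=0$ for every function $f$ of the $w_m$ and $\psi_m$.

\begin{lem}\label{cov}
Let $K=\langle w^j\sum_{m\ \rm odd}K^m\psi\psi_m\rangle$, where the $K^m$ are differential polynomials in $y$. If $D'K=0$, then the $K^m$ depend only on $r$.
\end{lem}

\pf The coefficients in such a representation of a bivector are unique. So $D'K=0$ gives $D'K^m=\zeta\pa K^m$. If $\pa^iy$, $i\ge0$, is the highest derivative on which $K^m$ depends, then $\pa^{i+1}\theta_\al$ occurs on the left and not on the right. \epf

The part of $[P,P]=0$ linear in the $\theta_\al$ says that $D'$ annihilates the last term of (\ref{gr}), because the only other contribution contains $\psi^2=0$. By Lemma \ref{cov}, $a\ell^2$ depends only on $r$. So does $b\ell^2=h(\rd\ell,\rd\ell)$. From now on $a$ and $b$ denote these two constants; their ratio is unchanged. Then $-D''=aS+bT$, where the derivations $S,T$ commute with $\pa$ and
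$$Sw=w(w\psi)_1,\quad S\psi=w\psi\psi_1,\quad S\ell=0;\qquad T\ell=\ell w_1\psi,\quad Tw=T\psi=0 .$$
This is the differential of the scalar nonlocal operator $aw\pa w-bw_x\pa^{-1}w_x$ of Mokhov--Ferapontov type (compare \cite{MF,LZ3}).

Let us prove Theorem \ref{Dobs}. Take the cocycle (\ref{Fk}) with $k=1$ and $f=1$. It is represented in $\I\cM[r_x^{-1}]$ by
$$F=\I w^{-1}\pa\log(w_x/\ell)=\langle w_2/(ww_1)\rangle .$$
Let $A$ be the polar part of $DF$, and let $Q=DA$. Then $\ord Q\ge-1$. We compute the part of $Q$ of order $-1$. In the graded algebra we may take the polar part with respect to $w$ instead of $v$, since this changes the result by a coboundary. We have
$$SF=\Bigl\langle(w\psi)_1\Bigl(\frac{2w_1}{w^2}-\frac{w_2}{ww_1}\Bigr)\Bigr\rangle,\qquad TF=-\Bigl\langle\frac{w_1^2}{w^2}\psi\Bigr\rangle .$$
So the polar part of $(aS+bT)F$ is $(4a-b)X_2-3aX_1$, where $X_1=\langle w_2\psi/w\rangle$ and $X_2=\langle w_1^2\psi/w^2\rangle$. Put $e_1=\langle w\psi_1\psi_2\rangle$, $e_2=\langle w_2\psi\psi_1\rangle$ and $e_3=\langle w_1^2\psi\psi_1/w\rangle$. Then
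$$SX_1=e_1+2e_2-4e_3,\qquad SX_2=2e_2-3e_3,\qquad TX_1=e_3,\qquad TX_2=0 .$$
Hence the part of $Q$ of order $-1$ is cohomologous to
$$Q_0=a\bigl(2(a-b)e_2-3ae_1\bigr)=a\langle w\Omega\rangle,\qquad \Omega=p\,\psi\psi_3+q\,\psi_1\psi_2,$$
where $p=2(a-b)$ and $q=-(a+2b)$.

Remove $\la$ from $Q$, and suppose that the resulting deformation extends to order $\e^4$. Then $[Q,Q]$ is exact in $\I\cB$, and this property depends only on the class of $Q$. Polynomial bivectors have order at least $-2$. Taking the terms of order $-2$, we get
\begin{equation}\label{jac}
[Q_0,Q_0]=DK,
\end{equation}
where $K$ has degree $5$, is quadratic in $\psi$, and does not contain $w$. The left-hand side is free of the $\theta_\al$, so $D'K=0$. By Lemma \ref{cov}, $K$ is a multiple of $\langle\psi\psi_5\rangle$.

Put $y\equiv0$ and write $(ijk)=\I w\psi_i\psi_j\psi_k$. The trivectors $(015)$, $(024)$, $(123)$ are linearly independent, and
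$$S\langle\psi\psi_5\rangle=2\,(015),\qquad T\langle\psi\psi_5\rangle=2\,(123)-2\,(015).$$
On the other hand, up to the factor $\pm2a^2$, the bracket $[Q_0,Q_0]$ is obtained by applying the odd derivation $\psi_m\mapsto\pa^m\Omega$ to $\I w\Omega$. The result is
$$-3p^2\,(015)-3p(p+q)\,(024)-q(p+2q)\,(123).$$
The coefficient of $(024)$ in (\ref{jac}) gives $a^2(a-b)(a-4b)=0$. For a double eigenvalue this means $\nu^2=1$ or $\nu^2=\frac14$. Theorem \ref{Dobs} is proved.

As a check, take $a=4b$. Both sides of (\ref{jac}) are then proportional to $3\,(015)+(123)$, in agreement with the existence of the lifted deformations of \cite{DLS}.

\section{Two-component singular pencils}

Let us prove Theorem \ref{E}. By Proposition \ref{seq} and Lemma \ref{trans}, for $d\ge4$ we have
$$BH^2_d=H^0_{d-2}(\I\cN)\subset H^0_{d-3}(\cE).$$
For even $d$ this vanishes by Lemma \ref{tang}. Let $d=2k+1$. In view of Lemma \ref{tang} and Corollary \ref{lower}, we must show that a sum $\sum_{j\le l}F_{k,j}(f_j)$ with $f_l\ne0$ and $m=3l-k\ge1$ does not belong to $\I\cN$.

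Suppose that it does. Then its density is a total derivative in $\cN[r_{xx}^{-1}]/\cN$. The same is true of its part of lowest order $k-l-2$, since $\pa$ is also injective on the associated graded space. Fix a value of $r$ at which $f_l\ne0$ and $\nu$ is transcendental, put $y\equiv0$, and divide by $f_l$. Now $v=w$ and $w_j=\pa^jw$. We obtain a polar part
$$\Psi=w_2^{k-1}w^{-l-1}+\mbox{lower poles},$$
homogeneous in degree and in order, such that
\begin{equation}\label{triple}
\Psi\,w_2/w_1\in\pa\cT .
\end{equation}
Here $\cT$ is the quotient of $\K[w^{\pm1},w_1^{\pm1},w_2^{\pm1},w_3,\dots]$ by the monomials that lack a pole in at least one of $w,w_1,w_2$.

We regard $\Psi$ as a function of the jet of $w(x)$ at its critical point, and denote the critical value by $s$. By (\ref{gr}), the variations $\dot u=P\xi$ that preserve $y\equiv0$ are
$$\dot w=\zeta w_x-aw(w\psi)_x,\qquad \zeta_x=bw_x\psi,$$
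where $\psi(x)$ is now an arbitrary function. Since $\Psi$ comes from a cocycle, it is invariant under these variations modulo terms regular in $s$.

This property determines $\Psi$. Indeed, at $s=0$ the variation with $\psi=x^{j-1}$, $\zeta(0)=0$ begins with a nonzero multiple of $(4b-(j+1)^2a)x^{j+2}$. So the leading coefficient of the difference of two solutions depends only on $w_2$, and homogeneity forces it to vanish.

We can write $\Psi$ explicitly. For the integral between the two nearby zeros of $w$, and for large $\mu$, integration by parts gives
$$\frac{d}{dt}\int w^\mu dx=(a\mu^2-b)\int w^\mu w_x\psi\,dx .$$
Put $w=s+z^2$ and $x=\sum\xi_jz^j$, so that $\xi_1^2=2/w_2$. Evaluating the beta integrals and continuing analytically to $\mu=\pm\nu$, we obtain the invariant series
$$\Pi_\pm=s^{1/2\pm\nu}\sum_{j\ge0}\frac{(3/2)_j}{(3/2\pm\nu)_j}\,\xi_{2j+1}(-s)^j ,$$
where $(t)_j=t(t+1)\cdots(t+j-1)$. Therefore $\Psi$ is the polar part of $2^{k-1}\Pi_+^{\mu_+}\Pi_-^{\mu_-}$, with
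$$\mu_\pm=1-k\pm\frac{k-l-2}{2\nu}.$$

The coefficients of this expression lie in $\mathbb Q(\nu)$, and (\ref{triple}) is a system of linear equations for them over $\mathbb Q$. Since $\nu$ is transcendental, (\ref{triple}) holds identically in $\nu$. So it holds for the residue at $\nu=l+\frac12$. At this point only the term $j=l$ of $\Pi_-$ contributes a pole, and
$$\mu_-=-\frac{(l+1)(2k-3)}{2l+1}\ne0 .$$
Hence $G/(ww_1)\in\pa\cT$, where $G=w_2^k\,\xi_{2l+1}/\xi_1$. By the Lagrange inversion formula, $G$ is proportional to the coefficient of $x^{2l}$ in
$$w_2^{k-l}\Bigl(1+\frac{w_3}{3w_2}x+\frac{w_4}{12w_2}x^2+\dots\Bigr)^{-l-1/2}.$$
Up to a nonzero factor, this gives
$$G=w_2^{-m}w_3^{2l}-(2l-1)\frac{3l}{6l-1}\,w_2^{1-m}w_3^{2l-2}w_4+O(w_2^{2-m}).$$
There are two cases.

1) $m=2$. Since $\pa$ raises the order of the pole in $w_2$, the only possible primitive of $G/(ww_1)$ is $-w_3^{2l-1}/(ww_1w_2)$. Comparing the terms with $w_4$, we get $3l=6l-1$, which is false.

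2) $m\ne2$. Substitute $w=s+tx+x^3$, take the residue at $x=0$, and keep the monomials with negative powers of both $s$ and $t$. This operation is well defined on $\cT$ and annihilates $\pa\cT$. It sends $G/(ww_1)$ to a nonzero multiple of the corresponding part of the coefficient of $x^{m-1}$ in
$$\frac1{(s+tx+x^3)(t+3x^2)} .$$
For $m=2j+1$ this coefficient contains $(-3)^js^{-1}t^{-j-1}$. For $m=2j+2\ge4$ it contains $-\frac23(-3)^js^{-2}t^{-j}$. So the result is not zero.

In both cases we have a contradiction. Theorem \ref{E} is proved.

\end{document}
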